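# A one-triangle proof of the quantitative closing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the quantitative closing lemma of Egidi and Knieper for geodesic flows in negative curvature. The proof combines convexity of the distance to an axis with the hyperbolic law of cosines. It needs no lower curvature bound, and it gives explicit thresholds and smaller constants. We also settle two inaccuracies in the original statement.

## 1. The result

Let $M=X/\Gamma$ be a closed Riemannian manifold of negative sectional curvature $K$, with universal cover $X$ and geodesic flow $\phi^t$. On $SM$, and likewise on $SX$, put
$$d_1(v,w)=\max_{|t|\le1}d(c_v(t),c_w(t)).$$
For $v,w\in SM$, let $\hat d_1(v,w)$ be the least $d_1$-distance between lifts of $v$ and $w$. Then $d_1\le\hat d_1$. Equality holds whenever $d_1(v,w)<\operatorname{inj}M$, because the shortest segments from $c_v(t)$ to $c_w(t)$ then vary continuously with $t$ and can be lifted together.

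**Theorem** (Egidi–Knieper [EK, Theorems 1 and 3.14]). *Suppose $-\kappa_2^2\le K\le-\kappa_1^2<0$, and put*
$$C=\frac{2}{\kappa_1}\Big(\frac{2\kappa_2}{\kappa_1}+3\Big)\max\{2\pi,\kappa_1\}.$$
*There are $\delta_0\in(0,\frac12)$ and $t_0>1$, depending only on $\kappa_1,\kappa_2$, with the following property. If $\delta\le\delta_0$, $T\ge t_0$ and $\hat d_1(w,\phi^Tw)\le\delta$, then there are $u\in SM$ and $T'>0$ with $\phi^{T'}u=u$ and*
$$|T-T'|\le 2C\delta,\qquad d_1(\phi^sw,\phi^su)\le(5C+1)\delta\quad(0\le s\le T).$$

This is the statement proved in [EK]. Its printed form needs two comments, both justified in Section 3.

* The hypothesis is printed with $d_1$, but the proof begins by replacing it with $\hat d_1$. One must either use $\hat d_1$ or require $\delta<\operatorname{inj}M$, since otherwise the statement is false. We prove both versions.
* The constant above is that of [EK, Theorem 3.14]. The introduction of [EK] has $2\pi$ in place of $\max\{2\pi,\kappa_1\}$. That variant can fail for large $\kappa_1$. We prove it in every case in which it is true.

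Our result is the following.

**Theorem A.** *Let $M$ be closed with $K\le-\kappa^2$, where $\kappa>0$. Let $0\le\delta\le\frac12$ and $T\ge\max\{1,2/\kappa\}$. Suppose that $\hat d_1(w,\phi^Tw)\le\delta$, as is the case if $d_1(w,\phi^Tw)\le\delta<\operatorname{inj}M$. Then there are $u\in SM$ and $T'>0$ with $\phi^{T'}u=u$ and*
$$|T-T'|\le\Big(1+\frac4\kappa\Big)\delta,\qquad \hat d_1(\phi^sw,\phi^su)\le\Big(4+\frac{10}\kappa\Big)\delta\quad(0\le s\le T).$$

Take $\kappa=\kappa_1$. Since $C\ge\max\{10,20\pi/\kappa_1\}$, both of our constants are smaller than $2C$. So Theorem A implies the Egidi–Knieper theorem, with $\delta_0=\frac14$ and $t_0=1+2/\kappa_1$.

### Earlier work

The closing lemma goes back to Hadamard and Anosov [A]. Geometric proofs of the qualitative statement are due to Eberlein [E, 4.5.15] and, in shorter form, to Coudène and Schapira [CS1].

Margulis, Mohammadi and Oh [MMO, Lemma 3.1] obtain linear bounds algebraically for locally symmetric spaces of rank one. Butt [B, Lemma 3.12] obtains linear bounds from a quantitative local product structure, with constants depending on both curvature bounds and the diameter. Schroeder and Weil [SW1], [SW2, Proposition 3.16] prove metric closing lemmas for orbits that stay close to themselves over a sufficiently long interval. The idea of estimating the distance to the axis directly appears in their work.

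The best explicit result in variable curvature that I know is that of [EK]. Its proof, inspired by work of Climenhaga, Knieper and War, uses:

* the boundary at infinity and Hessian bounds for Busemann functions;
* a series of estimates for visibility angles;
* a trapping argument for cones at infinity (Proposition 3.8 there);
* Brouwer's fixed point theorem.

### What is new

We replace all of these by one observation. The distance from the orbit to the axis is convex and almost periodic, so it has slope at most $\delta$ where it is largest. Negative curvature then forces this largest value to be small.

The only inputs are the first variation formula and three textbook facts, all three of which [EK] also uses. There is no boundary, no fixed point theorem, no iteration and no stable manifold theory, and $\kappa_2$ drops out.

Section 2 is the complete proof. Section 3 concerns only the two comments above.

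## 2. Proof of Theorem A

Write $\operatorname{sh}t=\sinh\kappa t$ and $\operatorname{ch}t=\cosh\kappa t$. The *foot* of a point on a geodesic line is its nearest point on that line. We use the following facts about $X$.

**(F1) Convexity** [BH, II.2.2, II.2.5]. If $c_1,c_2$ are geodesics and $A$ is a geodesic line, then $d(c_1(t),c_2(t))$ and $d(c_1(t),A)$ are convex in $t$.

**(F2) Axes** [BH, II.6.8, II.6.10]. For each $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ there are a unit speed geodesic $a$ and $L>0$ with $\gamma a(s)=a(s+L)$ for all $s$. This is Cartan's theorem that every nontrivial free homotopy class contains a closed geodesic.

**(F3) Hinge comparison** [BH, II.1.7, II.1A.6, II.4.1]. If two sides of a triangle have lengths $\ell_1,\ell_2$ and meet at angle $\theta$, then the third side $\ell$ is at least as long as in constant curvature $-\kappa^2$. So the hyperbolic laws of cosines and sines give
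$$\operatorname{ch}\ell\ge\operatorname{ch}\ell_1\operatorname{ch}\ell_2-\operatorname{sh}\ell_1\operatorname{sh}\ell_2\cos\theta,\qquad \operatorname{sh}\ell\ge\operatorname{sh}\ell_1\sin\theta.$$
A side of length zero may be assigned any direction.

The next lemma is a comparison form of the classical formula for the summit angle of a Saccheri quadrilateral. It is closely related to the convexity inequalities of Alexander and Bishop [AB].

**Lemma.** *Let $c$ be a unit speed geodesic and $A$ a geodesic line in $X$, and put $f(t)=d(c(t),A)$. If $T>0$ and $f(T)\le f(0)=m$, then*
$$\tanh(\kappa m)\tanh(\kappa T/2)\le f(-1)-f(0).$$

*Proof.* We may assume $m>0$. Let $x=c(0)$ and $z=c(T)$, let $q$ be the foot of $x$ on $A$, and put $\rho=d(q,z)$. Let $\alpha$ and $\beta$ be the angles of the triangle $xqz$ at $x$ and $q$. By convexity and the first variation formula,
$$f(0)-f(-1)\le\frac{f(t)-f(0)}t\le\frac{d(c(t),q)-m}{t}\longrightarrow-\cos\alpha\qquad(t\downarrow0).$$
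So it suffices to show that $\cos\alpha\ge\tanh(\kappa m)\tanh(\kappa T/2)$.

Let $\theta$ be the angle at $q$ between $[q,z]$ and a ray of $A$ containing the foot of $z$. Since $[q,x]\perp A$, we have $\cos\beta\le\sin\theta$. The sine inequality gives
$$\operatorname{sh}\rho\cos\beta\le\operatorname{sh}f(T)\le\operatorname{sh}m.$$
Now apply the cosine inequality at $q$ and then at $x$:
$$\operatorname{ch}T\ \ge\ \operatorname{ch}m\operatorname{ch}\rho-\operatorname{sh}^2m\ \ge\ \operatorname{ch}m\,(\operatorname{ch}m\operatorname{ch}T-\operatorname{sh}m\operatorname{sh}T\cos\alpha)-\operatorname{sh}^2m.$$
Since $\operatorname{ch}^2m-1=\operatorname{sh}^2m$, this rearranges to
$$\cos\alpha\ge\frac{\operatorname{sh}m}{\operatorname{ch}m}\cdot\frac{\operatorname{ch}T-1}{\operatorname{sh}T}=\tanh(\kappa m)\tanh(\kappa T/2).\qquad\square$$

*Proof of Theorem A.* Let $c$ be a lift of $c_w$. By hypothesis, some $\gamma\in\Gamma$ satisfies
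$$d(\gamma c(t),c(T+t))\le\delta\qquad(|t|\le1).\tag{1}$$
Since $T>\delta$, we have $\gamma\ne\mathrm{id}$. Take $a$ and $L$ as in (F2), and put $A=a(\mathbb R)$.

**Step 1: the axis is close.** Let $f(t)=d(c(t),A)$ and $m=\max\{f(0),f(T)\}$. Since $\gamma A=A$, (1) gives
$$|f(T+t)-f(t)|\le\delta\qquad(|t|\le1).\tag{2}$$
By convexity, $f(T-1)$ and $f(1)$ are at most $m$. By (2), $f(-1)$ and $f(T+1)$ are therefore at most $m+\delta$. Apply the Lemma to $c$ if $f(0)=m$, and to $t\mapsto c(T-t)$ otherwise. This gives
$$\tanh(\kappa m)\tanh(\kappa T/2)\le\delta.$$
Now $\tanh(\kappa T/2)\ge\tanh1>\frac34$, and $\tanh$ is concave on $[0,1]$. Hence $\tanh(\kappa m)\le\frac43\delta\le2\delta\tanh1\le\tanh2\delta$, that is,
$$m\le2\delta/\kappa.$$

**Step 2: triangle inequalities**, much as in [EK]. Parametrize $a$ so that $a(0)$ is the foot of $c(0)$. Then $d(c(0),a(0))\le m$, and $d(c(T),a(L))\le m+\delta$ by (1). Hence
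$$|T-L|\le\delta+2m\le(1+4/\kappa)\delta.$$
Put $D(s)=d(c(s),a(s))$ and $\eta=\delta+|T-L|$. Since $D(t)=d(\gamma c(t),a(L+t))$, (1) gives
$$|D(T+t)-D(t)|\le\eta\qquad(|t|\le1).\tag{3}$$
Thus $D(0)\le m$ and $D(T)\le m+\eta$, so $D\le m+\eta$ on $[0,T]$ by convexity. Using (3) once more,
$$D\le m+2\eta\le4\delta+5m\le(4+10/\kappa)\delta\qquad\text{on }[-1,T+1].$$
Take $T'=L$, and let $u$ be the projection of $\dot a(0)$ to $SM$. $\square$

## 3. The two comments on the statement

### 3.1. The constant in the introduction of [EK]

That constant is $C_0=\frac{4\pi}{\kappa_1}\big(\frac{2\kappa_2}{\kappa_1}+3\big)$. It equals $C$ when $\kappa_1\le2\pi$. We show that the theorem holds with $C_0$ in place of $C$ if and only if $C_0\ge\frac12$.

Let $w$ have a period $P\ge t_0$, and put $T=P+\delta$. Then $\hat d_1(w,\phi^Tw)\le\delta$. The set of periods of the flow is discrete, so for small $\delta>0$ every period $T'$ satisfies $|T-T'|\ge\delta$. Hence $C_0\ge\frac12$ is necessary. This condition fails, for example, when $\kappa_1=\kappa_2>40\pi$.

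Conversely, if $C_0\ge\frac12$, then $2C_0\ge1$ and $5C_0+1\ge2+3C_0\ge2+60\pi/\kappa_1$. So sufficiency follows from the next refinement, whose period bound is optimal by the example just given.

**Proposition B.** *In Theorem A, suppose also that $K\ge-\kappa_2^2$, and that $\delta>0$ is small enough in terms of $\kappa$ and $\kappa_2$. Then*
$$|T-T'|\le\delta,\qquad \hat d_1(\phi^sw,\phi^su)\le(2+6/\kappa)\delta\quad(0\le s\le T).$$

*Proof.* Keep the notation of Section 2. For $y\in X$, let $a(\sigma(y))$ be its foot on $A$, and put $r(y)=d(y,A)$. Off $A$, the gradients of $\sigma$ and $r$ are orthogonal and have norm at most $1$. So $(\sigma,r):X\to\mathbb R^2$ is $1$-Lipschitz. In particular,
$$L\le d(c(0),\gamma c(0))\le T+\delta.$$

Let $h\le\delta$ be the maximum of the left side of (2), attained at $t_*$. Step 1 works with $h$ in place of $\delta$, so $m\le2h/\kappa$. For small $\delta$ we have $\sigma(c(T))\ge L-\delta>0$, and so $|\sigma(c(T))-T|\le2m$ by the triangle inequality. Hence $D(T)\le3m$, and $D\le3m$ on $[0,T]$.

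We claim that $D\le Bh$ on $[-2,T+2]$, where $B=12\sinh(3\kappa_2)/(\kappa\kappa_2)$. Interpolate geodesically from $c(0)$ to $a(0)$ and from $c(1)$ to $a(1)$. This gives a family of geodesics from $c$ to $a$, of speed at most $1$, whose Jacobi fields satisfy $|J(0)|,|J(1)|\le3m$. Split $J$ into two Jacobi fields vanishing at $0$ and at $1$ respectively. Rauch's theorem then gives $|J|\le6m\sinh(3\kappa_2)/\kappa_2$ on $[-2,0]$. The other end is symmetric, which proves the claim.

Since $f$ is convex and $0\le f\le D$, both $f$ and its slopes are bounded in absolute value by $Bh$ on $[-1,T+1]$. Slide $y=c(t_*)$ and $z=c(T+t_*)$ geodesically to their feet in unit time. Their distance is a convex function of time with initial value $T$. By the first variation formula, its initial derivative is at least $-2B^2h^2$. Therefore
$$T-2B^2h^2\le|\sigma(z)-\sigma(y)|\le L+|\sigma(z)-\sigma(\gamma y)|\le L+\sqrt{\delta^2-h^2}\le L+\delta-\frac{h^2}{2\delta}.$$
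For $\delta\le1/(4B^2)$ this gives $T-L\le\delta$. Finally, (3) now yields $D\le3m+2\delta\le(2+6/\kappa)\delta$ on $[-1,T+1]$. $\square$

### 3.2. The hypothesis

With $d_1$ in the hypothesis, $\delta_0$ cannot depend on the curvature bounds alone, whatever constants are allowed in the conclusion. The example is similar in spirit to the flat cylinder example in [CS2].

**Proposition C.** *Let $B\ge1$ and $\delta_0,t_0>0$. There are a closed surface with $K\equiv-1$, numbers $0<\delta\le\delta_0$ and $T\ge t_0$, and a vector $w$ with $d_1(w,\phi^Tw)\le\delta$, such that no pair $(u,T')$ satisfies*
$$\phi^{T'}u=u,\qquad|T-T'|\le B\delta,\qquad d(c_w(s),c_u(s))\le B\delta\quad(0\le s\le T).$$

*Proof.* Write the hyperbolic metric as $dr^2+\cosh^2r\,dx^2$. Along a geodesic, $\dot x\cosh^2r$ is constant (Clairaut's relation), so $\dot x$ never changes sign.

Consider the two geodesics $(r(t),\pm x(t))$ through the origin, where $\dot r(0)=\dot x(0)=1/\sqrt2$. The functions $r$ and $x$ are odd and strictly increasing, $|r(t)|\le|t|$, and $r$ is unbounded. Put $R=1+\operatorname{arcosh}4B$ and fix $S$ with $r(S)>R$. Choose
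$$0<\delta<\min\{\delta_0,\ 1/B,\ x(S+1)-x(S)\}$$
and a closed hyperbolic surface with a simple closed geodesic of length $\delta$. If $\delta$ is small, the collar theorem [Bu, 4.1.1] shows that the surface contains the collar
$$N=\{|r|\le S+4,\ x\in\mathbb R/\delta\mathbb Z\}.$$

Our two geodesics have the same $r$-coordinate at all times. So their initial vectors project to vectors $v_\pm$ with $d_1(v_+,v_-)\le\frac\delta2\cosh1<\delta$. The geodesic flow has a dense forward orbit, so we can choose $w$ and $T\ge\max\{t_0,S+1\}$ with $w$ and $\phi^Tw$ arbitrarily close to $v_+$ and $v_-$. Put $I_+=[S,S+1]$ and $I_-=[T-S-1,T-S]$. We can then arrange that:

* $d_1(w,\phi^Tw)\le\delta$, and $c_w(0)$ lies in $\{|r|<1\}$;
* $c_w(I_\pm)\subset\{R<|r|<S+2\}$;
* the $x$-coordinate of $c_w$, lifted to $\mathbb R$, increases by more than $\delta$ over $I_+$ and decreases by more than $\delta$ over $I_-$.

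Suppose that $(u,T')$ exists. For $s\in I_\pm$, a shortest path from $c_w(s)$ to $c_u(s)$ has length at most $B\delta<1$. It stays in the part of $N$ where $\cosh r>4B$, so it changes $x$ by less than $\delta/4$. The difference of the lifted $x$-coordinates of $c_u$ and $c_w$ therefore stays within $\delta/4$ of $\delta\mathbb Z$. By continuity, it varies by less than $\delta/2$ on each of $I_\pm$.

So along $c_u$, the coordinate $x$ increases over $I_+$ and decreases over $I_-$, hence also over $I_--T'$. Both $I_+$ and $I_--T'$ lie in $[-S-2,S+2]$. Throughout that interval $c_u$ stays in $N$, since $c_u(0)$ lies in $\{|r|<2\}$. This contradicts Clairaut's relation. $\square$

## References

[A] D. V. Anosov, *Geodesic flows on closed Riemannian manifolds of negative curvature*, Trudy Mat. Inst. Steklov. 90 (1967).

[AB] S. Alexander and R. Bishop, *FK-convex functions on metric spaces*, Manuscripta Math. 110 (2003).

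[B] K. Butt, *Approximate control of the marked length spectrum by short geodesics*, arXiv:2210.15101.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[CS1] Y. Coudène and B. Schapira, *Generic measures for hyperbolic flows on non-compact spaces*, Israel J. Math. 179 (2010).

[CS2] Y. Coudène and B. Schapira, *Counterexamples in nonpositive curvature*, arXiv:1004.5272.

[E] P. Eberlein, *Geometry of Nonpositively Curved Manifolds*, University of Chicago Press, 1996.

[EK] M. Egidi and G. Knieper, *A quantitative closing Lemma and Partner orbits on Riemannian manifolds with negative curvature*, arXiv:2403.02077.

[MMO] G. Margulis, A. Mohammadi and H. Oh, *Closed geodesics and holonomies for Kleinian manifolds*, arXiv:1404.5698.

[SW1] V. Schroeder and S. Weil, *Aperiodic sequences and aperiodic geodesics*, Ergodic Theory Dynam. Systems 34 (2014), 1699–1723.

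[SW2] V. Schroeder and S. Weil, *The aperiodic complexities and connections to dimensions and Diophantine approximation*, arXiv:1506.00955.
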